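\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{example}[theorem]{\sc Example}
\newcommand{\pr}{\mathrm{Pr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}

\begin{document}
\title[Polynomial bounds for Sylow subgroups]{Polynomial bounds for the commuting probability of Sylow subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For closed subgroups $H,K$ of a profinite group, let $\pr(H,K)$ be the Haar measure of the set of commuting pairs in $H\times K$.

\noindent We prove that if Sylow subgroups $P,Q$ for two different primes satisfy $\pr(P,Q)\ge\epsilon$, then they have subgroups $P_0,Q_0$ of index at most $\epsilon^{-c}$ such that $P_0$ commutes with a conjugate of $Q_0$, and with $Q_0$ itself if one of the primes is $2$. The constant $c$ is absolute (Theorem \ref{main1}). In a prosoluble group, any two subgroups of coprime orders have commuting subgroups of index at most $\epsilon^{-3}$ under the same hypothesis (Theorem \ref{main2}).

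\noindent We also extend P.~M. Neumann's theorem to an arbitrary pair of subgroups (Theorem \ref{main3}).
\end{abstract}
\maketitle

\section{Introduction}
The commuting probability of two subgroups $H,K$ of a finite group is the proportion
\[\pr(H,K)=\frac{|\{(x,y)\in H\times K\mid [x,y]=1\}|}{|H|\,|K|}.\]
For closed subgroups of a profinite group one takes the normalized Haar measure of the same set.

The study of this number for Sylow subgroups began in \cite{DLMS}. In \cite{DMS}, Detomi, Morigi and Shumyatsky obtained the following theorem.
\medskip

\emph{A profinite group is virtually prosoluble if it has Sylow subgroups $P,Q_3,Q_5$, for the primes $2,3,5$, with $\pr(P,Q_3)>0$ and $\pr(P,Q_5)>0$.}
\medskip

Together with Guralnick, they recently extended it as follows \cite[Theorem 1.1]{DGMS}.
\medskip

\emph{If $q$ is odd and a Sylow $2$-subgroup $P$ and a Sylow $q$-subgroup $Q$ satisfy $\pr(P,Q)>0$, then the group is virtually pro-$q$-soluble.}
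\medskip

Both results need the prime $2$, and neither has a converse. Moreover, as observed in \cite{DMS}, the groups $\mathrm{PSL}(2,r)$ show that the probabilities do not bound the index of the prosoluble radical, and this suggested that there is no quantitative analogue.

There is one if the indices are measured inside the Sylow subgroups. When $P$ and $Q$ have commuting subgroups of indices $i$ and $j$, clearly $\pr(P,Q)\ge 1/ij$. Our main result is a converse with polynomial bounds, for all pairs of primes.

\begin{theorem}\label{main1}
There is an absolute constant $c$ with the following property. Let $p,q$ be distinct primes, and let $P$ be a Sylow $p$-subgroup and $Q$ a Sylow $q$-subgroup of a profinite group $G$, with $\pr(P,Q)\ge\epsilon>0$. Then there are open subgroups $P_0\le P$ and $Q_0\le Q$ such that
\[|P:P_0|\,|Q:Q_0|\le\epsilon^{-c}\]
and $P_0$ commutes with a conjugate of $Q_0$. If $2\in\{p,q\}$, they can be chosen so that $[P_0,Q_0]=1$.
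\end{theorem}

Thus, if $\nu$ is the least possible $\{p,q\}$-part of the index of a pronilpotent subgroup of $G$, then
\[\nu^{-1}\le\sup_{P,Q}\pr(P,Q)\le\nu^{-1/c}.\]
The proof of Theorem \ref{main1} depends on the classification of finite simple groups. It also uses the next result, in which the subgroups need not be Sylow subgroups and the exponent is explicit.

\begin{theorem}\label{main2}
Let $H,K$ be subgroups of coprime orders of a profinite group, with $\pr(H,K)\ge\epsilon>0$. Assume that $[H,K]$ is prosoluble, or that one of $H,K$ is abelian. Then there are open subgroups $H_0\le H$ and $K_0\le K$ such that $[H_0,K_0]=1$ and $|H:H_0|\,|K:K_0|\le\epsilon^{-3}$.
\end{theorem}

The polynomial form of these bounds is optimal: neither theorem holds with an exponent below $\log 8/\log 3=1.89\ldots$ (Example \ref{sharp}). We have not determined the best exponents.

If one only asks for bounds depending on $\epsilon$, no hypothesis on the subgroups is needed. We call a quantity $\epsilon$-bounded when it has such a bound.

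\begin{theorem}\label{main3}
Let $H,K$ be subgroups of a profinite group, with $\pr(H,K)\ge\epsilon>0$. Then there are open subgroups $H_0\le H$ and $K_0\le K$ of $\epsilon$-bounded index such that $[H_0,K_0]$ has $\epsilon$-bounded order and is centralized by $H_0$ and $K_0$. If $H$ and $K$ have coprime orders, then $[H_0,K_0]=1$.
\end{theorem}

For finite groups, the case $H=K$ is essentially P.~M. Neumann's theorem \cite{neumann} (see also \cite{eberhard}), and the case where $K$ is the whole group was treated by Detomi and Shumyatsky \cite{DS}. Theorem \ref{main3} shows that the conjugation in Theorem \ref{main1} can also be avoided for two odd primes, at the price of a weaker bound. We do not know whether a polynomial bound holds there. The theorem also gives, without the classification, an exact criterion for positivity.

\begin{corollary}\label{iff}
Let $p,q$ be distinct primes. A profinite group has a Sylow $p$-subgroup $P$ and a Sylow $q$-subgroup $Q$ with $\pr(P,Q)>0$ if and only if it has an open subgroup with a pronilpotent Hall $\{p,q\}$-subgroup.
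\end{corollary}

The two theorems quoted above follow from this, as explained in Section \ref{sec3}.

Section \ref{sec2} collects general facts. Theorems \ref{main3}, \ref{main2} and \ref{main1} are then proved, in this order, in Sections \ref{sec3}, \ref{sec4} and \ref{sec5}.

\section{General facts on commuting pairs}\label{sec2}

Subgroups of profinite groups are understood to be closed. We write $x^B$ for the set of $B$-conjugates of $x$, so that $|x^B|=|B:C_B(x)|$, and $n_p$ for the $p$-part of an integer $n$. Expectation is denoted by $\E$. For subgroups $A,B$ of a finite group, put
\[\delta(A,B)=\frac1{|A|}\sum_{x\in A}\log|x^B|.\]

The first lemma is taken from \cite[Section 2]{DMS}.

\begin{lemma}\label{basic}
Let $H,K$ be subgroups of a profinite group $G$.
\begin{enumerate}
\item If $H_0\le H$, then $\pr(H_0,K)\ge\pr(H,K)$.
\item If $N$ is normal in $G$, then
\[\pr(H,K)\le\pr(HN/N,KN/N)\,\pr(H\cap N,K\cap N).\]
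\item If $\pr(H,K)\ge\epsilon>0$, then $H$ has an open subgroup of $\epsilon$-bounded index on which $|x^K|$ is $\epsilon$-bounded.
\end{enumerate}
\end{lemma}

We will often choose a pair $(x,y)$ uniformly among the commuting pairs in $A\times B$, and call it a \emph{random commuting pair}. Given $x$, the element $y$ is uniform in $C_B(x)$. Given $y$, the element $x$ is uniform in $C_A(y)$.

\begin{lemma}\label{random}
Let $A,B$ be subgroups of a finite group and let $(x,y)$ be a random commuting pair in $A\times B$. For every $U\le B$,
\[\E\log\frac{|B|}{|C_B(x)U|}\le\log\frac{\pr(A,U)}{\pr(A,B)}.\]
In particular, $\E\log|x^B|\le-\log\pr(A,B)$.
\end{lemma}
\begin{proof}
The probability that $x=a$ is $|C_B(a)|/(|A||B|\pr(A,B))$, and $|C_B(a)U|=|C_B(a)||U|/|C_U(a)|$. Hence the expectation of $|B|/|C_B(x)U|$ equals $\pr(A,U)/\pr(A,B)$. Now apply Jensen's inequality. The last assertion is the case $U=1$.
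\end{proof}

The first part of the next lemma is a special case of a theorem of Guralnick and Mar\'oti \cite{GM}. The second is a weak form of Wolf's bound for nilpotent linear groups \cite{wolf}.

\begin{lemma}\label{linear}
Let a finite group $A$ act on a finite elementary abelian group $V$ of coprime order.
\begin{enumerate}
\item If $C_V(A)=1$, then the average of $\log|C_V(x)|$ over $x\in A$ is at most $\frac12\log|V|$.
\item If $A$ is nilpotent and acts faithfully, then $|A|\le|V|^2$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{limit}
It suffices to prove Theorems \ref{main1} and \ref{main2} for finite groups.
\end{lemma}
\begin{proof}
By Lemma \ref{basic}, the hypotheses pass to $G/N$ for each open normal subgroup $N$. The pairs of subgroups that satisfy the conclusion in $G/N$ form a finite nonempty set, and taking images makes these sets into an inverse system. A point of the inverse limit gives two closed subgroups $X,Y$ satisfying the bound on the indices. If their images commute in every $G/N$, then $[X,Y]=1$. If the images commute up to conjugacy, then the closed sets $\{g\in G\mid [X,Y^g]\le N\}$ are nonempty, and by compactness they have a common point.
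\end{proof}

\section{Theorem \ref{main3}}\label{sec3}

We use an element with a largest conjugacy class, as in B.~H. Neumann's work on BFC-groups \cite{BHN} and in \cite{DS}. The point is that the argument requires no normality.

\begin{proof}[Proof of Theorem \ref{main3}]
Apply Lemma \ref{basic}(3) to both $H$ and $K$. After passing to subgroups of $\epsilon$-bounded index, we have $|x^K|\le n$ and $|y^H|\le n$ for all $x\in H$ and $y\in K$, where $n$ is $\epsilon$-bounded. Choose $a\in H$ with $m=|a^K|$ maximal, and write $a^K=\{a^{b_1},\dots,a^{b_m}\}$ with $b_i\in K$. The subgroup $U=C_H(b_1,\dots,b_m)$ has index at most $n^m$ in $H$.

For $u\in U$, the $m$ distinct elements $(ua)^{b_i}=ua^{b_i}$ exhaust $(ua)^K$. So for each $y\in K$ there is $i$ with $u^ya^y=ua^{b_i}$, that is, $[u,y]=a^{b_i}(a^y)^{-1}$. Hence the set
\[X=\{[u,y]\mid u\in U,\ y\in K\}\]
has at most $m^2$ elements. For $v\in U$ and $z\in K$ we have
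\[[u,y]^v=[uv,y][v,y]^{-1},\qquad [u,y]^z=[u,z]^{-1}[u,yz].\]
Thus each element of $X$ has at most $m^4$ conjugates under $U$, and at most $m^4$ under $K$. It follows that $H_0=C_U(X)$ and $K_0=C_K(X)$ are open subgroups of $\epsilon$-bounded index.

On $H_0\times K_0$ the commutator map takes values that are centralized by $H_0$ and $K_0$, so it is a homomorphism in each variable. In particular all powers of a value $[u,y]$ lie in $X$. Therefore $[H_0,K_0]$ is abelian and is generated by at most $m^2$ elements of order at most $m^2$. Finally, $[u,y]$ lies in a continuous image of $H_0$ and in a continuous image of $K_0$, so it is trivial in the coprime case.
\end{proof}

\begin{proof}[Proof of Corollary \ref{iff}]
If $\pr(P,Q)>0$, Theorem \ref{main3} gives commuting open subgroups $P_0\le P$ and $Q_0\le Q$. Choose an open normal subgroup $N$ with $N\cap P\le P_0$ and $N\cap Q\le Q_0$. Then $(N\cap P)\times(N\cap Q)$ is a Hall subgroup of $N$. Conversely, let $P_1\times Q_1$ be a Hall $\{p,q\}$-subgroup of an open subgroup, and choose Sylow subgroups $P\ge P_1$ and $Q\ge Q_1$. Then $\pr(P,Q)\ge|P:P_1|^{-1}|Q:Q_1|^{-1}>0$.
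\end{proof}

By \cite[Theorem 2.2]{B+}, a finite nonabelian simple group of order divisible by an odd prime $q$ has a $q$-element whose class has even size. So it has no nilpotent Hall $\{2,q\}$-subgroup. When $p=2$, the subgroup $N$ above is therefore pro-$q$-soluble, which is \cite[Theorem 1.1]{DGMS}. Since the order of every finite nonabelian simple group is divisible by $3$ or $5$, the theorem of \cite{DMS} follows too.

Theorem \ref{main1} makes the latter quantitative. If $\pr(P,Q_3)$ and $\pr(P,Q_5)$ are at least $\epsilon$, then a subgroup of index at most $\epsilon^{-2c}$ in $P$ centralizes subgroups of index at most $\epsilon^{-c}$ in $Q_3$ and $Q_5$. Any normal subgroup that meets $P,Q_3,Q_5$ inside these three subgroups is prosoluble.

\section{Theorem \ref{main2}}\label{sec4}

All groups in this section are finite. We begin with a covering inequality for the lattice of subgroups. Its proof adapts the induction on critical subgroups used by Bennett, Carbery, Christ and Tao \cite{BCCT} for Brascamp--Lieb inequalities in abelian groups (see also \cite{christ}).

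\begin{lemma}\label{cover}
Let $\rho$ be a nondecreasing real function on the subgroups of a group $B$ such that
\[\rho(\langle X,Y\rangle)+\rho(X\cap Y)\le\rho(X)+\rho(Y)\]
for all $X,Y\le B$. Let $D_1,\dots,D_t$ be subgroups of $B$ containing a subgroup $U_0$, and let $w_1,\dots,w_t\ge0$ satisfy
\begin{equation}\label{eqcover}
\sum_i w_i\log|D_i:D_i\cap U|\ge\log|B:U|\quad\text{whenever }U_0\le U\le B.
\end{equation}
Then $\sum_i w_i(\rho(D_i)-\rho(U_0))\ge\rho(B)-\rho(U_0)$.
\end{lemma}
\begin{proof}
We use induction on $|B:U_0|$ and may assume $U_0\ne B$. The vectors $w\ge0$ satisfying \eqref{eqcover} form a polyhedron. The sum to be estimated is linear in $w$ with nonnegative coefficients, so we may assume that $w$ is a vertex.

Suppose that equality holds in \eqref{eqcover} for some $U$ with $U_0<U<B$. For $U_0\le U'\le U$, subtracting this equality from the inequality for $U'$ gives
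\[\sum_i w_i\log|D_i\cap U:D_i\cap U'|\ge\log|U:U'|.\]
So the hypothesis holds for the subgroups $D_i\cap U$, between $U_0$ and $U$. It also holds for the subgroups $\langle D_i,U\rangle$, between $U$ and $B$, because $|D:D\cap U'|$ is nondecreasing in $D$. Adding the two inequalities given by induction, we obtain
\begin{align*}
\rho(B)-\rho(U_0)&\le\sum_i w_i\bigl(\rho(D_i\cap U)-\rho(U_0)+\rho(\langle D_i,U\rangle)-\rho(U)\bigr)\\
&\le\sum_i w_i(\rho(D_i)-\rho(U_0)).
\end{align*}

Now suppose that there is no such $U$. The condition for $U=B$ is void, so the only constraints that can be tight at $w$ are the one for $U_0$ and those of the form $w_i\ge0$. As $w$ is a nonzero vertex, it has exactly one nonzero coordinate, say $w_1$. Taking $U=D_1$ in \eqref{eqcover} gives $D_1=B$. Taking $U=U_0$ then gives $w_1\ge1$, and the result follows.
\end{proof}

Let $0<\lambda<1$. We say that a random subgroup $D$ of $B$ is \emph{$\lambda$-spread} in $B$ if
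\[\E\log\frac{|B|}{|DU|}\le\lambda\log|B:U|\quad\text{for all }U\le B.\]
This property passes to homomorphic images of $B$.

\begin{lemma}\label{spread}
Let $B,W$ be subgroups of a group and let $D$ be $\lambda$-spread in $B$. Then
\[\E\log|W:C_W(D)|\ge(1-\lambda)\log|W:C_W(B)|.\]
\end{lemma}
\begin{proof}
The function $\rho(X)=\log|W:C_W(X)|$ satisfies the hypothesis of Lemma \ref{cover}, since $C_W(\langle X,Y\rangle)=C_W(X)\cap C_W(Y)$ and $C_W(X\cap Y)\supseteq C_W(X)C_W(Y)$. Let $D_i$ be the values of $D$, let $w_i$ be their probabilities divided by $1-\lambda$, and let $U_0=1$. Since $|D:D\cap U|=|DU|/|U|$, condition \eqref{eqcover} says exactly that $D$ is $\lambda$-spread.
\end{proof}

Call an ordered pair $(A,B)$ of subgroups \emph{$\kappa$-controlled} if
\[\log|B:C_B(X)|\le\kappa\,\delta(X,B)\quad\text{for all }X\le A.\]
The next proposition is the main tool of the paper. The subgroups in it maximize a weighted product of orders, in the spirit of the Chermak--Delgado measure \cite[Section 1G]{isaacs}.

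\begin{proposition}\label{stable}
Let $H,K$ be subgroups of a group with $\pr(H,K)\ge\epsilon>0$, and let $\kappa>0$. There are $A\le H$ and $B\le K$ with $|H:A|\,|K:B|\le\epsilon^{-(\kappa+1)}$ and the following property. If, in a homomorphic image of $\langle A,B\rangle$, one of the pairs $(\ol A,\ol B)$, $(\ol B,\ol A)$ is $\kappa$-controlled, then $[\ol A,\ol B]=1$.
\end{proposition}
\begin{proof}
Let $0<\lambda<1/(\kappa+1)$. Choose $A\le H$ and $B\le K$ for which $(|A||B|)^\lambda\,\pr(A,B)$ is maximal. Then $|H:A||K:B|\le\epsilon^{-1/\lambda}$. There are only finitely many pairs of subgroups and $\lambda$ can be taken arbitrarily close to $1/(\kappa+1)$, so it is enough to show that $(A,B)$ has the stated property.

Let $(x,y)$ be a random commuting pair in $A\times B$. By maximality, $\pr(A,U)\le|B:U|^\lambda\,\pr(A,B)$ for all $U\le B$. So $C_B(x)$ is $\lambda$-spread in $B$, by Lemma \ref{random}. In the same way $D=C_A(y)$ is $\lambda$-spread in $A$.

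By symmetry we may assume that $(\ol A,\ol B)$ is $\kappa$-controlled. Put $U=C_{\ol B}(\ol A)$ and $s=\log|\ol B:U|$. The centralizer of $\ol x$ in $\ol B$ contains $\ol{C_B(x)}\,U$, whence $\E\log|\ol x^{\,\ol B}|\le\lambda s$. Given $y$, the element $\ol x$ is uniform in $\ol D$, so this reads $\E\,\delta(\ol D,\ol B)\le\lambda s$. Lemma \ref{spread} now gives
\[(1-\lambda)s\le\E\log|\ol B:C_{\ol B}(\ol D)|\le\kappa\,\E\,\delta(\ol D,\ol B)\le\kappa\lambda s.\]
Since $(\kappa+1)\lambda<1$, we conclude that $s=0$.
\end{proof}

It remains to find controlled pairs. The hypotheses of Lemmas \ref{layer}, \ref{abelian} and \ref{depth} are inherited by subgroups of $A$, so in their proofs we only consider $X=A$.

\begin{lemma}\label{layer}
Let $A,B$ be subgroups of coprime orders, and assume that $L=[A,B]$ is abelian of order prime to $|A|$. Then $(A,B)$ is $2$-controlled.
\end{lemma}
\begin{proof}
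Put $G=\langle A,B\rangle$. We use induction on $|L|$ and may assume $L\neq1$. Suppose that $1<R<L$ with $R$ normal in $G$. Use bars for images in $G/R$, and let $B_1$ be the preimage in $B$ of $C_{\ol B}(\ol A)$. For $x\in A$, the preimage in $B$ of $C_{\ol B}(\ol x)$ contains $C_B(x)B_1$, so $|x^B|\ge|\ol x^{\,\ol B}|\,|x^{B_1}|$. Since $[A,B_1]\le R$, induction gives
\begin{align*}
\log|B:C_B(A)|&=\log|B:B_1|+\log|B_1:C_{B_1}(A)|\\
&\le2\delta(\ol A,\ol B)+2\delta(A,B_1)\le2\delta(A,B).
\end{align*}

So let $L$ be a minimal normal subgroup of $G$. The group $A$ acts coprimely on $N=LB$ and centralizes $N/L$. Hence $N=LC$, where $C=C_N(A)$, and $G=LCA$. The subgroup $C_L(A)$ is normal in $G$. It is not $L$, for then $A$ would centralize $B$. Thus $L\cap C=1$.

Put $s=\log|B:C_B(A)|$. For a $C$-invariant subgroup $W$ of $L$, define
\[\beta(W)=\log|B\cap WC:B\cap C|,\qquad f(W)=\frac1{|A|}\sum_{a\in A}\beta(W^a)-s\,\frac{\log|W|}{\log|L|}.\]
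We have $WC\cap W'C=(W\cap W')C$, and $B\cap WW'C$ contains the product of $B\cap WC$ and $B\cap W'C$. Therefore
\[\beta(WW')+\beta(W\cap W')\ge\beta(W)+\beta(W'),\]
and $f$ satisfies the same inequality. It follows that the product of all the subgroups that maximize $f$ also maximizes $f$. This product is invariant under $A$ and $C$, so it is $1$ or $L$. Since $f(1)=f(L)=0$, we get $f\le0$.

Let $x$ be uniform in $A$. The distribution of $C_L(x)$ is invariant under conjugation by $A$. So the inequality $f\le0$ and Lemma \ref{linear}(1) give
\[\E\,\beta(C_L(x))\le s\,\frac{\E\log|C_L(x)|}{\log|L|}\le\frac s2.\]
Finally $C_N(x)=C_L(x)C$, so $\log|x^B|=s-\beta(C_L(x))$. Hence $\delta(A,B)\ge s/2$.
\end{proof}

\begin{lemma}\label{abelian}
Let $A,B$ be subgroups of coprime orders, with $B$ abelian. Then $(A,B)$ is $2$-controlled.
\end{lemma}
\begin{proof}
Let $0<\lambda<1/2$, and choose $V\le B$ for which $\lambda\log|B:V|+\delta(A,V)$ is minimal. Then $\log|B:V|\le\delta(A,B)/\lambda$. We will show that $V$ centralizes $A$. The lemma then follows on letting $\lambda$ tend to $1/2$.

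Let $u$ be uniform in $A$ and put $D=C_V(u)$. For $U\le V$, minimality gives
\[\E\log\frac{|V|}{|DU|}=\delta(A,V)-\delta(A,U)\le\lambda\log|V:U|,\]
so $D$ is $\lambda$-spread in $V$.

Fix $a\in A$ and put $W=V^a$. Since $ua^{-1}$ is also uniform in $A$, the subgroup $D'=C_V(ua^{-1})^a$ is $\lambda$-spread in $W$. Both $D$ and $D'$ lie in the abelian group $V^u$, so $C_W(D)$ contains $D'C_W(V)$. With $t=\log|W:C_W(V)|$, Lemma \ref{spread} yields
\[(1-\lambda)t\le\E\log|W:C_W(D)|\le\lambda t.\]
Thus $t=0$, that is, $V$ commutes with $V^a$.

It follows that the $A$-conjugates of $V$ generate an abelian group of order prime to $|A|$. This group contains $[A,V]$, so Lemma \ref{layer} applies to $(A,V)$. Put $s=\log|V:C_V(A)|$. As $D$ is $\lambda$-spread and contains $C_V(A)$, we have $\delta(A,V)\le\lambda s$. Hence $s\le2\lambda s$, and $s=0$.
\end{proof}

\begin{lemma}\label{perfect}
In Proposition \ref{stable}, assume that $\kappa\ge2$ and that $H,K$ have coprime orders. Then $[A,B]$ is perfect.
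\end{lemma}
\begin{proof}
Otherwise $L=[A,B]$ has a characteristic subgroup $R$ such that $L/R$ is a nontrivial abelian $r$-group for some prime $r$. One of $|A|,|B|$ is prime to $r$. By Lemma \ref{layer}, the images of $A$ and $B$ in $\langle A,B\rangle/R$ form a $2$-controlled pair in some order. So they commute, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Lemma \ref{limit} we may assume that the group is finite. Take $A,B$ from Proposition \ref{stable} with $\kappa=2$. If $[H,K]$ is soluble, then $[A,B]=1$ by Lemma \ref{perfect}. If $H$ or $K$ is abelian, then $[A,B]=1$ by Lemma \ref{abelian}.
\end{proof}

\begin{example}\label{sharp}{\rm
In $\Sym(3)\wr C_2$, a Sylow $2$-subgroup $P$ of order $8$ acts faithfully on the Sylow $3$-subgroup $Q$ of order $9$, with three orbits. So $\pr(P,Q)=1/3$. Each nontrivial element of $Q$ has a centralizer of order $2$ in $P$, so commuting subgroups $P_0\le P$ and $Q_0\le Q$ satisfy $|P:P_0||Q:Q_0|\ge8$. In a direct product, commuting subgroups lie in the products of their projections. Hence in the $n$th direct power the probability is $3^{-n}$ and the product of the indices is at least $8^n$.}
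\end{example}

\section{Theorem \ref{main1}}\label{sec5}

Groups are again finite. We say that $B$ has \emph{depth at most $k$} if it has a series $B_0\unlhd B_1\unlhd\dots\unlhd B_k=B$ with $B_0$ abelian and all $B_i/B_{i-1}$ cyclic. This property is inherited by subgroups.

\begin{lemma}\label{depth}
Let $r$ be a prime, and let $A$ be an $r'$-subgroup and $B$ an $r$-subgroup of a group. If $B$ has depth at most $k$, then $(A,B)$ is $(2k+2)$-controlled.
\end{lemma}
\begin{proof}
Let $n$ be the maximum of $|x^B|$ over $x\in A$. Averaging the logarithm of the inequality $|x^B|\le|u^B|\,|(u^{-1}x)^B|$ over $u\in A$ gives $\log n\le2\delta(A,B)$. A subgroup of index $r^j$ in an $r$-group contains all $r^j$th powers. Hence $C=C_B(A)$ contains all $n$th powers of elements of $B$. Therefore
\[|B:C|=|B_0:B_0\cap C|\prod_{i=1}^k|B_i:(B_i\cap C)B_{i-1}|\le|B_0:B_0\cap C|\,n^k.\]
By Lemma \ref{abelian}, $\log|B_0:B_0\cap C|\le2\delta(A,B_0)\le2\delta(A,B)$.
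\end{proof}

The next lemma deals with simple groups. We refer to \cite[Section 2.5]{GLS} for their automorphisms.

\begin{lemma}\label{simple}
There is an absolute constant $c_0\in\mathbb N$ with the following property. Let $T$ be a nonabelian simple group and let $p<q$ be primes dividing $|T|$. Let $P$ be a Sylow $p$-subgroup and $Q$ a Sylow $q$-subgroup of $T$, and put $\eta=\pr(P,Q)$. Then there is $r\in\{p,q\}$ such that every $r$-subgroup $R$ of $\aut(T)$ has a subgroup of depth at most $c_0$ and index at most $\eta^{-c_0}$.
\end{lemma}
\begin{proof}
We may ignore finitely many groups $T$. So let $T$ be $\Alt(n)$ with $n\ge7$, or a group of Lie type. Accordingly, let $I$ be $\Sym(n)$ or the group of inner-diagonal automorphisms. Then $\aut(T)/I$ has a cyclic normal subgroup of index dividing $6$, and $I/T$ is cyclic or of order $4$.

For a given $r$, let $r^k$ be the least index of an abelian subgroup in a Sylow $r$-subgroup of $I$. By the Chermak--Delgado theorem \cite[Theorem 1.41]{isaacs}, $R\cap I$ has a characteristic abelian subgroup $R_0$ of index at most $r^{2k}$. Also, $R/(R\cap I)$ has a cyclic normal subgroup of index at most $3$, generated by the image of some $y\in R$. Consequently:
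\begin{itemize}
\item[(a)] $R$ has depth at most $2k+2$;
\item[(b)] $R_0\langle y\rangle$ has depth at most $1$ and index at most $3r^{2k}$ in $R$.
\end{itemize}

Let $F$ be an algebraically closed field of characteristic different from $r$. A finite $r$-subgroup of $\mathrm{PGL}(n,F)$ is the image of a finite $r$-subgroup of $\mathrm{SL}(n,F)$, and the latter is monomial. So
\begin{equation}\label{jordan}
r^k\le(n!)_r\le2^n\quad\text{if }I\text{ embeds in }\mathrm{PGL}(n,F).
\end{equation}
If $T$ is of Lie type of bounded rank, choose $r$ different from the characteristic. The adjoint representation and \eqref{jordan} show that $k$ is bounded, and we are done by (a). Thus we may assume that $T$ is alternating, or classical with a natural module $V$ of dimension $n\ge20$. Orthogonal groups of odd dimension in characteristic $2$ are regarded as symplectic.
\smallskip

\emph{Case 1: $T$ is classical in characteristic $q$.} We take $r=p$. Let $\Phi$ be the root system of the corresponding adjoint algebraic group. It is irreducible of rank at least $(n-1)/2$, and $|T|_q=f^{|\Phi|/2}$ for a power $f$ of $q$. An element $1\ne x\in P$ is semisimple. Its connected centralizer is reductive, with a proper subsystem $\Phi_x$ as root system, and it contains all unipotent elements commuting with $x$ (see \cite[Section 3.5]{carter}). So $|C_T(x)|_q\le f^{|\Phi_x|/2}$.

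If $\beta\in\Phi_x$ is not orthogonal to some $\alpha\in\Phi\setminus\Phi_x$, then the reflection of $\alpha$ in $\beta$ is outside $\Phi_x$, so $\beta$ lies in the span of $\Phi\setminus\Phi_x$. By irreducibility this span is the whole space. Hence at least $(n-1)/2$ positive roots lie outside $\Phi_x$, and
\[|x^Q|\ge|T:C_T(x)|_q\ge3^{(n-1)/2}\ge2^{n/2}.\]
Put $\mu=\min(|P|,2^{n/2})$. Then
\[\eta\le\frac1{|P|}+\Bigl(1-\frac1{|P|}\Bigr)2^{-n/2}\le\min\Bigl(\frac2\mu,\frac34\Bigr).\]
A Sylow $p$-subgroup of $I$ has a cyclic subgroup of index at most $2|P|\le|P|^2$. Together with \eqref{jordan}, this gives $p^k\le\mu^2$. So the index in (b) is at most $3\mu^4\le48\eta^{-4}\le\eta^{-18}$.
\smallskip

\emph{Case 2: $T$ is alternating, or classical in characteristic other than $q$.} We take $r=q$, which is odd. In the classical case, let $\Gamma$ be the full isometry group of $V$, or $\mathrm{GL}(V)$ if $T$ is linear. In the alternating case, let $\Gamma=\Sym(n)$ and let $V$ be the rational permutation module. Then $T=\Gamma'/Z(\Gamma')$, and the Sylow $q$-subgroups of $I$ are images of those of $\Gamma$.

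We use the standard description of these Sylow subgroups (see \cite{weir} and \cite[Section 4.10]{GLS}). There is a decomposition $V=V_0\oplus V_1\oplus\dots\oplus V_m$ and a subgroup $Z\wr\Sym(m)$ of $\Gamma$ containing a Sylow $q$-subgroup, where $Z$ is a nontrivial cyclic $q$-group. The $i$th copy of $Z$ acts faithfully on $V_i$ and trivially on the other summands, while $\Sym(m)$ permutes $V_1,\dots,V_m$. In particular $k\le m/(q-1)$. If $m<50q$, then $k\le75$ and we use (a). So assume $m\ge50q$ and put $t=\lfloor m/5\rfloor$. Then $t\ge10q$ and $k\le9t/q$.

Choose $z\in Z$ of order $q$. For $1\le i\le t$, let $e_i$ act as $z$ on $V_{2i-1}$, as $z^{-1}$ on $V_{2i}$, and trivially on the other summands. Each $e_i$ is a commutator, so $E=\langle e_1,\dots,e_t\rangle$ is an elementary abelian subgroup of $\Gamma'$ of order $q^t$. The perfect group $\Alt(t)$ permuting the pairs $(V_{2i-1},V_{2i})$ also lies in $\Gamma'$, and it permutes the $e_i$ naturally.

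The fixed space of $E$ has dimension greater than $n/2$. So if $e\in E$ and $\zeta\neq1$ is a scalar, then $\zeta e$ is not conjugate to an element of $E$. Hence $E$ embeds in $T$, and an element of $\Gamma'$ that centralizes $e$ modulo scalars centralizes $e$. After a conjugation we may assume $E\le Q$, so that $\pr(P,E)\ge\eta$. Theorem \ref{main2} provides commuting subgroups $P_0\le P$ and $E_0\le E$ with
\[|P:P_0|\,|E:E_0|\le\eta^{-3}.\]
Write $|E:E_0|=q^s$.

Let $\chi_1,\dots,\chi_t\colon E\to\mathbb F_q$ be the coordinate functions. Their restrictions to $E_0$ span a space of dimension $t-s$, so the nonzero ones determine at least $t-s$ different lines. Let $\Lambda$ be the set of those $i$ for which $\chi_i|_{E_0}$ is nonzero and its line is determined by no other index. If $b$ lines occur more than once, then $|\Lambda|+b\ge t-s$ and $|\Lambda|+2b\le t$. Thus $|\Lambda|\ge t-2s$.

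Over an algebraic closure, every character of $E$ occurring in $V$ has the form $\omega^{j\chi_i}$, where $\omega$ is a fixed primitive $q$th root of unity. If $i\in\Lambda$ and $j\ne0$ in $\mathbb F_q$, no other such character has the same restriction to $E_0$. So, for $i\in\Lambda$, the element $e_i$ acts as a scalar on each eigenspace of $E_0$, and it commutes with everything that centralizes $E_0$. Therefore $P_0$ centralizes $E_\Lambda=\langle e_i\mid i\in\Lambda\rangle$. As $\Alt(\Lambda)$ acts faithfully on $E_\Lambda$ by conjugation, the index $|T:C_T(E_\Lambda)|$ is divisible by $|\Alt(\Lambda)|$. Hence $|P:P_0|\ge|\Alt(\Lambda)|_p$.

If $s\ge t/4$, then $\eta^{-3}\ge q^{t/4}$. Otherwise $|\Lambda|\ge t/2\ge5p$, and
\[\eta^{-3}\ge p^{\lfloor|\Lambda|/p\rfloor-1}\ge p^{|\Lambda|/(2p)}\ge p^{t/(4p)}.\]
Since $p<q$, we have $p^{1/p}\ge q^{1/(2q)}$. So in both cases $\eta^{-3}\ge q^{t/(8q)}$. The index in (b) is then at most $q^{2k+1}\le q^{19t/q}\le\eta^{-456}$.
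\end{proof}

From now on, $P$ is a Sylow $p$-subgroup and $Q$ a Sylow $q$-subgroup of a finite group $G$, with $p\ne q$ and $\pr(P,Q)\ge\epsilon$. Fix a chief series of $G$. By a \emph{chief factor} we mean a factor of this series, and by a \emph{simple factor} a simple direct factor of a nonabelian chief factor.

For a chief factor $M=G_i/G_{i+1}$, the group $P_M=(P\cap G_i)G_{i+1}/G_{i+1}$ is a Sylow $p$-subgroup of $M$. If $M$ is nonabelian, then $P_M$ is the direct product of the groups $P_T=P_M\cap T$ over the simple factors $T$ of $M$. We use the same notation for $Q$. Repeated application of Lemma \ref{basic}(2) gives
\begin{equation}\label{budget}
\prod_T\pr(P_T,Q_T)\ge\epsilon,
\end{equation}
where $T$ runs over all simple factors.

\begin{lemma}\label{cut}
The group $Q$ has a subgroup of index at most $\epsilon^{-8}$ that centralizes every abelian chief factor of order divisible by $p$ and normalizes every simple factor of order divisible by $p$.
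\end{lemma}
\begin{proof}
Let $(x,y)$ be a random commuting pair in $P\times Q$. By Lemma \ref{random}, $\E(\log|x^Q|+\log|y^P|)\le2\log(1/\epsilon)$. Given $x$, the element $y$ is uniform in $C_Q(x)$. So for some value of $x$ the subgroup $Y=C_Q(x)$ satisfies
\begin{equation}\label{start}
\log|Q:Y|+\delta(Y,P)\le2\log(1/\epsilon).
\end{equation}

For each chief factor $M$ of order divisible by $p$, let $d_M$ be the average of $\log|P_M:C_{P_M}(y)|$ over $y\in Y$. The image of $C_P(y)\cap G_i$ in $M=G_i/G_{i+1}$ lies in $C_{P_M}(y)$, so $\sum_M d_M\le\delta(Y,P)$. Let $Y_M$ be the kernel of the action of $Y$ on $M$ if $M$ is abelian, and on the set of simple factors of $M$ otherwise. We claim that $\log|Y:Y_M|\le4d_M$.

If $M$ is abelian, then $M=[M,Y]\times C_M(Y)$. Lemma \ref{linear}, applied to $[M,Y]$, gives $d_M\ge\frac12\log|[M,Y]|$ and $|Y:Y_M|\le|[M,Y]|^2$, as required.

Let $M$ be nonabelian. Along each cycle of $y$ on the simple factors, the coordinates of an element of $C_{P_M}(y)$ are determined by any one of them. So a cycle of length $l\ge2$ contributes a factor of at least $p^{l-1}\ge2^{l/2}$ to $|P_M:C_{P_M}(y)|$. Suppose that $Y$ moves exactly $j$ simple factors of $M$. Each of them is moved by at least half of the elements of $Y$, whence $d_M\ge\frac j4\log2$. On the other hand, $|Y:Y_M|\le(j!)_q\le2^j$. This proves the claim.

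By the claim and \eqref{start}, the intersection of $Y$ with all the subgroups $Y_M$ has index at most $\epsilon^{-8}$ in $Q$.
\end{proof}

We can now complete the proof of the main theorem. We will use the fact that a group of coprime automorphisms of a nonabelian simple group is cyclic \cite[Theorem 7.1.2]{GLS}.

\begin{proof}[Proof of Theorem \ref{main1}]
By Lemma \ref{limit} we may assume that $G$ is finite. Apply Lemma \ref{cut}, and also its analogue with $p$ and $q$ interchanged. The two resulting subgroups normalize each simple factor $T$ of order divisible by $pq$. For each such $T$, Lemma \ref{simple} gives a subgroup of index at most $\pr(P_T,Q_T)^{-c_0}$ in one of them that induces on $T$ a group of depth at most $c_0$. Taking intersections and using \eqref{budget}, we obtain $H\le P$ and $K\le Q$ with $|P:H||Q:K|\le\epsilon^{-16-c_0}$ and the following properties.
\begin{enumerate}
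\item $K$ centralizes the abelian chief factors, and normalizes the simple factors, of order divisible by $p$. The same holds for $H$ and the prime $q$.
\item On each simple factor of order divisible by $pq$, one of $H,K$ induces a group of depth at most $c_0$.
\end{enumerate}

We have $\pr(H,K)\ge\epsilon$ by Lemma \ref{basic}(1). Let $A\le H$ and $B\le K$ be given by Proposition \ref{stable} with $\kappa=2c_0+2$. Then
\[|P:A|\,|Q:B|\le\epsilon^{-c},\qquad c=3c_0+19.\]
Put $L=[A,B]$. We claim that $L$ centralizes every chief factor $M$ of order divisible by $p$.

If $M$ is abelian, then $B$ centralizes $M$, and hence so does $L$. Suppose that $M$ is nonabelian of order prime to $q$. Then $B$ normalizes each simple factor of $M$ and induces a cyclic group on it, so the image of $B$ in $\aut(M)$ is abelian. By Lemma \ref{abelian} and the choice of $A,B$, their images in $\aut(M)$ commute. Finally, suppose that $pq$ divides $|M|$. Then $\langle A,B\rangle$ acts on each simple factor $T$ of $M$. By (2), Lemma \ref{depth} and the choice of $A,B$, their images in $\aut(T)$ commute. This proves the claim.

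Intersecting $L$ with the chief series, we get a normal series of $L$ in which every factor is central or a $p'$-group. So $L$ is $p$-nilpotent. It is also perfect, by Lemma \ref{perfect}, and therefore it is a $p'$-group. By symmetry it is a $q'$-group.

If $2\in\{p,q\}$, then $L$ is a perfect group of odd order, so $L=1$ by the Feit--Thompson theorem \cite{FT}. In general, $L$ is a normal Hall subgroup of $\langle A,B\rangle$ with quotient isomorphic to $A\times B$. By the Schur--Zassenhaus theorem it has a complement $A_1\times B_1$, where $A_1$ and $B_1$ are conjugates of the Sylow subgroups $A$ and $B$ of $\langle A,B\rangle$. Thus $A$ commutes with a conjugate of $B$, and we take $P_0=A$ and $Q_0=B$.
\end{proof}

\end{document}
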